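# Fixed points via tilting: a short proof from the Tate-valued Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burklund and Subramanian proved that the cochains on the fixed points of a finite $C_p$-space are a base change of the tilt of the Tate construction on its cochains. Their proof localizes the Dyer–Lashof algebra and computes free perfect $\mathbb E_\infty$-algebras. We give a proof that uses no Adem relations, admissible bases or free algebras. One pullback square realizes the operation $Q^0$ by a correspondence of $\mathbb E_\infty$-algebras. One change of variable in a Laurent series ring shows that this correspondence can be used like the Frobenius of an ordinary ring. We also obtain an explicit formula for the tilt as an $\mathbb E_\infty$-algebra.

## 1. Introduction

Fix a prime $p$. We work in $\infty$-categories. An *algebra* is an $\mathbb E_\infty$-$\mathbb F_p$-algebra, $\mathrm{Map}$ is the space of algebra maps, and $\otimes$ is taken over $\mathbb F_p$.

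Following [BS], an algebra is *perfect* if the Dyer–Lashof operation $Q^0$ is bijective on its homotopy groups. A *tilt* of $A$ is a map $A^\flat\to A$ from a perfect algebra such that $\mathrm{Map}(T,A^\flat)\to\mathrm{Map}(T,A)$ is an equivalence for every perfect $T$. This universal property makes tilts unique and functorial.

The *$\mathbb F_p$-small* $C_p$-spaces are those generated from $*$ and $C_p$ under finite colimits, retracts and $\mathbb F_p$-homology isomorphisms. Homology isomorphisms are tested on both underlying spaces and fixed points. Every finite $C_p$-CW complex is $\mathbb F_p$-small. We write $k^X$ for the $k$-cochains on the underlying space of $X$, with the induced action.

**Theorem A** ([BS, Theorem 2.7]). *Let $k$ be a perfect field of characteristic $p$, let $X$ be an $\mathbb F_p$-small $C_p$-space, and let $Y=X^{C_p}$. There are natural equivalences of perfect $k$-algebras*
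$$\big((k^X)^{tC_p}\big)^\flat\simeq (k^Y)^{hC_p},\qquad k\otimes_{k^{BC_p}}\big((k^X)^{tC_p}\big)^\flat\simeq k^Y .$$

The $k^{BC_p}$-algebra structure comes from $X\to *$ and the case $X=*$ of the first equivalence. Since $k^{BC_p}\simeq k\otimes\mathbb F_p^{BC_p}$, one can equally base change along $\mathbb F_p^{BC_p}\to\mathbb F_p$.

### Previous work

Borel's localization theorem [B] gives $(k^X)^{tC_p}\simeq(k^Y)^{tC_p}$. Dwyer and Wilkerson [DW] recovered the cohomology of $Y$ from the unstable part of localized equivariant cohomology. Theorem A is a cochain-level counterpart of their result.

To my knowledge, the only previous proof of Theorem A is the one in [BS]. Its main work is to gain control of the tilt [BS, §§1.1–1.2], in four steps.

1. The Adem relations show that $Q^0$ satisfies an Ore condition in the Dyer–Lashof algebra.
2. Admissible monomials give bases for the localized algebra and for the free perfect modules.
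3. Perfect algebras are shown to be closed under colimits, and an adjoint functor theorem produces the tilt.
4. The known homotopy groups of free $\mathbb E_\infty$-algebras are used to identify the free perfect algebras. This shows that the underlying *spectrum* of $A^\flat$ is the limit along $Q^0$.

### What is new

We replace all four steps by a direct construction. For an ordinary ring the tilt is the limit along Frobenius, and its universal property is immediate because Frobenius is a natural ring map. The obstacle for $\mathbb E_\infty$-algebras is that $Q^0$ is not multiplicative.

However, $Q^0$ is the constant term of a multiplicative map to Laurent series in a variable $t$, the Tate-valued Frobenius. Taking the constant term is multiplicative on polynomials in $t^{-1}$. We therefore form the homotopy preimage of those polynomials:
$$LA=A\times_{A^{tC_p}}\big(A\otimes\tau_{\ge0}\mathbb F_p^{tC_p}\big).$$
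It has two natural algebra maps $r,F\colon LA\to A$, with $F=Q^0r$ on homotopy groups. The only real computation in the proof, Lemma 1, shows that $r$ becomes an equivalence in the limit along $Q^0$. The argument for ordinary rings then applies (§4). The final reduction of Theorem A to a point (§5) is the usual cell induction, as in [BS].

The construction also gives the following new formula, which describes the multiplication on the tilt as well as its underlying spectrum. It is not needed for Theorem A.

**Theorem B.** *Every algebra $A$ has a tilt, given by the limit of algebras*
$$A^\flat\simeq\lim\big(\cdots\xrightarrow{F}L^2A\xrightarrow{F}LA\xrightarrow{F}A\big).$$

No result of [BS] is used. The description of power operations by the Tate construction comes from [L, §2.2], [NS, §IV.1] and [W]. The change of variable in Lemma 1 is modelled on the residue method of Bullett and Macdonald [BM]; see also [W, §4].

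## 2. Standard facts

Gradings are homological, and $A_*=\pi_*A$. All $C_p$-actions outside §5 are trivial, except those permuting tensor factors.

### The constant term

For odd $p$, write $\pi_*\mathbb F_p^{BC_p}=\mathbb F_p[t]\langle v\rangle$, where $v$ is an exterior generator of degree $-1$ and $t=\beta v$. **For $p=2$, take $|t|=-1$ and omit all exterior generators, and all formulas for them, throughout the paper.** For any algebra $A$,
$$\pi_*A^{hC_p}=A_*[[t]]\langle v\rangle,\qquad \pi_*A^{tC_p}=A_*((t))\langle v\rangle ,$$
where series are homogeneous. The coordinates $t,v$ depend on the structure map $\mathbb F_p\to A$. We write $[t^i]f$ for the coefficient of $t^iv^0$ in $f$.

Let $W=\tau_{\ge0}\mathbb F_p^{tC_p}$. Multiplication and the truncation $W\to\pi_0W=\mathbb F_p$ give natural maps of $\mathbb E_\infty$-rings
$$j\colon A\otimes W\to A^{tC_p},\qquad a\colon A\otimes W\to A.$$
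Separating the monomials $t^iv^\epsilon$ of nonnegative and negative degree shows that $j$ and the canonical map $A^{hC_p}\to A^{tC_p}$ induce a natural equivalence of spectra
$$(A\otimes W)\oplus\mathrm{fib}(A^{hC_p}\to A)\simeq A^{tC_p}.\tag{1}$$
Let $c\colon A^{tC_p}\to A$ be projection to the first summand followed by $a$. This natural map of spectra induces $[t^0]$ on homotopy groups, and $cj\simeq a$.

### The Frobenius

Every $\mathbb E_\infty$-ring $A$ has a *Tate-valued Frobenius* $\varphi\colon A\to A^{tC_p}$, the Tate diagonal followed by multiplication [NS, Definition IV.1.1]. It is a map of $\mathbb E_\infty$-rings, natural for all maps of $\mathbb E_\infty$-rings. For an algebra $A$, put
$$q=c\varphi\colon A\to A .$$
This is a map of spectra, natural for algebra maps. We use two classical facts.

**(F1)** The map $q$ induces $Q^0$. In particular it is zero on $\pi_n$ for $n>0$, and it is the $p$-th power on $\pi_0$.

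**(F2)** For $A=\mathbb F_p^{BC_p}$, with generators renamed so that $A_*=\mathbb F_p[s]\langle u\rangle$,
$$\varphi(s)=s-s^pt^{1-p},\qquad \varphi(u)=u-vs/t .$$

See [NS, §IV.1], and [W, §3] for $p=2$. For completeness, here is the translation from the classical definitions at all primes.

For $x\in\pi_nA$, the equivariant map $x^{\otimes p}\colon\Sigma^{pn}\mathbb F_p\simeq(\Sigma^n\mathbb F_p)^{\otimes p}\to A$ is Steenrod's total power $\mathrm{St}(x)\in\pi_{pn}A^{hC_p}$. By naturality of the Tate diagonal, $\varphi(x)$ is the image under $(x^{\otimes p})^{tC_p}$ of a universal class in $\pi_n(\Sigma^{pn}\mathbb F_p)^{tC_p}\cong\mathbb F_p$. So $\varphi(x)$ is a universal scalar multiple of $t^m\mathrm{St}(x)$, where $|t^m|=-(p-1)n$.

By definition [M], $Q^0x$ is the constant term of $t^m\mathrm{St}(x)$ times a normalizing unit. Thus $q$ and $Q^0$ both vanish for $n>0$, and for each $n\le0$ the former is a fixed multiple of the latter. The multiple is $1$, because both are the identity on the cohomology of any space. For $q$, this follows by naturality from $q\simeq\mathrm{id}$ on $\mathbb F_p$.

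With this normalization, Steenrod's expansion of the total power of a cohomology class [SE, Chapter VII] reads
$$\varphi(y)=\sum_{i\ge0}(-1)^it^{-(p-1)i}\big(\mathrm P^iy-vt^{-1}\beta\mathrm P^iy\big),$$
or $\varphi(y)=\sum_i t^{-i}\mathrm{Sq}^iy$ when $p=2$. Taking $y=s,u$ gives (F2).

### The limit along $q$

By (F1), $A$ is perfect exactly when $q$ is an equivalence. Hence perfect algebras are closed under limits, and $k$ is perfect. Define the spectrum
$$U(A)=\lim\big(\cdots\xrightarrow{q}A\xrightarrow{q}A\big).$$
The functor $U$ preserves limits, and $U(A)\to A$ is an equivalence for perfect $A$. For an algebra map $f$, the map $U(f)$ is an equivalence exactly when the limit along $q$ of the cofiber of $f$ vanishes.

## 3. The Frobenius correspondence

Since $\mathbb F_p$ is connective, its Tate-valued Frobenius lifts uniquely to an $\mathbb E_\infty$-map $\tilde\varphi\colon\mathbb F_p\to W$. The composites
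$$\mathbb F_p\xrightarrow{\tilde\varphi}W\to A\otimes W\xrightarrow{j}A^{tC_p}$$
give $A\otimes W$ and $A^{tC_p}$ new algebra structures, which we call *twisted*.

For the twisted structures, $j$, $\varphi$ and $a$ are natural algebra maps. For $j$ this is the definition. For $\varphi$ it is naturality applied to $\mathbb F_p\to A$. For $a$ it holds because $\mathbb F_p\to W\to\mathbb F_p$ is an endomorphism of the discrete ring $\mathbb F_p$, and so is canonically the identity.

Define $LA$ as the pullback of algebras in the diagram
$$\begin{array}{ccccc}
LA&\longrightarrow&A\otimes W&\xrightarrow{\ a\ }&A\\
{\scriptstyle r}\big\downarrow&&\big\downarrow{\scriptstyle j}&&\\
A&\xrightarrow{\ \varphi\ }&A^{tC_p}&&
\end{array}$$
and let $F\colon LA\to A$ be the top composite. Since $a\simeq cj$ and $q=c\varphi$, there is a natural homotopy of maps of spectra
$$F\simeq q\,r.\tag{2}$$

**Lemma 1.** *For every algebra $A$, the map $U(r)\colon U(LA)\to U(A)$ is an equivalence.*

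*Proof.* As $U$ preserves pullbacks, it suffices to show that $U(j)$ is an equivalence, using the twisted structures. Put $B=A^{tC_p}$ and name its Laurent series variables $s,u$. Thus
$$B_*=A_*((s))\langle u\rangle\ \supset\ \Gamma:=A_*[[s]]\langle u\rangle\ \supset\ \mathfrak m:=s\Gamma+u\Gamma .$$
By (1), $\mathfrak m$ maps isomorphically onto $\pi_*\mathrm{cofib}(j)$. Let $Q'$ be the operation $Q^0$ of the twisted algebra $B$. We claim that
$$Q'(u\Gamma)=0,\qquad Q'(s^N\Gamma)\subset s^{N+1}\Gamma\quad(N\ge1).\tag{3}$$

Granting (3), $Q'$ preserves $\mathfrak m$, and $(Q')^N\mathfrak m\subset s^N\Gamma$. In each degree, the self-map $(x_i)\mapsto(x_i-Q'x_{i+1})$ of $\prod_{i\ge0}\mathfrak m$ therefore has the $s$-adically convergent inverse
$$(y_i)\mapsto\Big(\sum_{N\ge0}(Q')^Ny_{i+N}\Big).$$
So the limit of $\mathrm{cofib}(j)$ along $q$ vanishes, as required. It remains to prove (3).

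*Two sets of coordinates.* The ring $\pi_*B^{tC_p}$ has coordinates $t,v$ from the standard algebra structure on $B$, and coordinates $t',v'$ from the twisted one. The Frobenius $\varphi\colon B\to B^{tC_p}$ does not depend on the algebra structure. By (F1), $Q'=c'\varphi$, where $c'$ is the constant term in $t',v'$.

The classes $t',v'$ come from applying $\varphi^{BC_p}\colon\mathbb F_p^{BC_p}\to(\mathbb F_p^{tC_p})^{BC_p}$ to the generators. By naturality, this map is the Frobenius of $\mathbb F_p^{BC_p}$ followed by the canonical map $(\mathbb F_p^{BC_p})^{tC_p}\to(\mathbb F_p^{tC_p})^{BC_p}$. So (F2), with the two sets of variables exchanged, gives
$$t'=t-t^ps^{1-p},\qquad v'=v-ut/s .$$
Naturality along $\mathbb F_p^{BC_p}\to A^{hC_p}\to B$ shows that $\varphi(\Gamma)\subset\Gamma((t))\langle v\rangle$ and that (F2) holds in $B$. We can rewrite (F2) as
$$\varphi(s)=-(s/t)^p\,t',\qquad\varphi(u)=-(s/t)\,v'.\tag{4}$$

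*Change of variable.* For $f\in B_*((t))\langle v\rangle$, let $\bar f\in B_*((t))$ be the result of substituting $v=ut/s$, that is, of setting $v'=0$. Then
$$c'(f)=[t^0]\big(\bar f\cdot t/t'\big).\tag{5}$$
This is the invariance of residues, since $dt'/dt=1$. It can also be checked directly. Both sides are $B_*$-linear, send $1$ to $1$, and kill $t'B_*[[t]]$ and all multiples of $v'$. That leaves $f=(t')^{-m}$ with $m>0$, where the left side is zero. The right side is
$$[t^m]\big(1-(t/s)^{p-1}\big)^{-m-1}.$$
This is zero unless $m=(p-1)i$, and then it equals $\binom{pi}{i}s^{-m}=p\binom{pi-1}{i-1}s^{-m}=0$.

*Proof of (3).* Since $\varphi$ is multiplicative, (4) and (5) give, for $g\in\Gamma$,
$$Q'(ug)=0,\qquad Q'(sg)=-s^p\,[t^{p-1}]\,\overline{\varphi(g)} .$$
Suppose $g\in s^{N-1}\Gamma$. Since $\varphi(s)=s(1-s^{p-1}t^{1-p})$, all coefficients of $\varphi(g)$ lie in $s^{N-1}\Gamma$. For $p=2$ there is no substitution, so $Q'(sg)\in s^{N+1}\Gamma$. For odd $p$ the substitution divides by $s$ at most once, so $Q'(sg)\in s^{N+p-2}\Gamma\subset s^{N+1}\Gamma$. ∎

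## 4. Maps out of perfect algebras

Put $A_n=L^nA$, so that we have algebra maps $r,F\colon A_{n+1}=L(A_n)\to A_n$. Define the algebra
$$GA=\lim\big(\cdots\xrightarrow{F}A_1\xrightarrow{F}A_0\big),$$
with its natural projection $\varepsilon\colon GA\to A$.

**Proposition 2.** *Let $f$ be an algebra map such that $U(f)$ is an equivalence. Then $\mathrm{Map}(T,f)$ is an equivalence for every perfect algebra $T$.*

*Proof.* By naturality, $q$ is an endomorphism of the tower $(A_n,r)$. This gives an $\mathbb N^{\mathrm{op}}\times\mathbb N^{\mathrm{op}}$-diagram of spectra, with $A_n$ in position $(n,m)$, maps $r$ in the first direction and maps $q$ in the second. By (2), its diagonal is the tower $(A_n,F)$. The diagonal computes the limit of the whole diagram, so Lemma 1 gives equivalences of spectra
$$GA\simeq\lim_n\big(U(A_n),U(r)\big)\simeq U(A).$$
They are natural in $A$ and compatible with the projections to $A$. Hence $G(f)$ and $\varepsilon_T\colon GT\to T$ are equivalences.

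By naturality of $\varepsilon$, the composite
$$\mathrm{Map}(T,A)\xrightarrow{\ G\ }\mathrm{Map}(GT,GA)\xrightarrow{\ \varepsilon_A\ }\mathrm{Map}(GT,A)$$
is precomposition with $\varepsilon_T$, and so is an equivalence. Both maps are natural in $A$. Thus $\mathrm{Map}(T,f)$ is a retract of the equivalence $\mathrm{Map}(GT,Gf)$. ∎

## 5. Proof of Theorem A

With $Y=X^{C_p}$, consider the natural maps
$$(k^X)^{tC_p}\xrightarrow{\ \alpha\ }(k^Y)^{tC_p}\xleftarrow{\ \gamma\ }(k^Y)^{hC_p},\qquad k\otimes_{k^{BC_p}}(k^Y)^{hC_p}\xrightarrow{\ \delta\ }k^Y .$$
All algebra structures here are the standard ones. We claim that $\alpha$, $U(\gamma)$ and $\delta$ are equivalences.

As functors of $X$, the sources and targets of these three maps send finite colimits to finite limits and invert $\mathbb F_p$-homology isomorphisms. Equivalences are closed under retracts. So it suffices to check the two generators.

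- If $X=C_p$, then $Y$ is empty and the Tate construction kills the induced module $k^X$. All sources and targets vanish.
- If $X=*$, then $\alpha$ and $\delta$ are clearly equivalences. The map $\gamma\colon k^{hC_p}\to k^{tC_p}$ is injective on homotopy groups, with cokernel $\pi_{>0}k^{tC_p}$. By (F1), $q$ is zero on the homotopy groups of the cofiber. So $U(\gamma)$ is an equivalence.

The algebras $k^Y$ and $(k^Y)^{hC_p}$ are perfect, being limits of copies of $k$. By Proposition 2, the map $\alpha^{-1}\gamma$ exhibits $(k^Y)^{hC_p}$ as the tilt of $(k^X)^{tC_p}$, naturally in $X$. This is the first equivalence.

Naturality for $X\to *$ makes it an equivalence of $k^{BC_p}$-algebras. Base change to $k$, followed by $\delta$, gives the second equivalence. ∎

**Remark.** The same proof allows all $C_p$-sets as generators, and so covers every finite-dimensional $C_p$-CW complex. For a free $C_p$-set everything vanishes as before. For a trivial $C_p$-set $I$, the algebra $k^I$ is discrete, so the argument for $U(\gamma)$ is unchanged. The map $\delta$ is an equivalence because $(k^I)^{hC_p}\simeq k^I\otimes_kk^{BC_p}$.

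## 6. Complement: proof of Theorem B

We show that $\varepsilon\colon GA\to A$ is a tilt for every algebra $A$.

*The algebra $GA$ is perfect.* On homotopy groups, $F=Q^0r=rQ^0$. So the transition maps of the tower $(\pi_*A_n,F)$ induce zero on the kernels and cokernels of $Q^0$. Hence $Q^0$ is a pro-isomorphism of this tower. By the Milnor sequence it is bijective on $\pi_*GA$.

*The universal property.* Let $T$ be perfect. By Lemma 1 and Proposition 2, $\mathrm{Map}(T,r_A)$ is an equivalence for every $A$. Taking $A=T$ gives an algebra section $\sigma\colon T\to LT$ of $r_T$. The map
$$\mathrm{Map}(T,A)\to\mathrm{Map}(T,LA),\qquad f\mapsto L(f)\,\sigma,$$
is a section of $\mathrm{Map}(T,r_A)$, hence an equivalence. Its composite with $\mathrm{Map}(T,F_A)$ is precomposition with $F_T\sigma$. By (2), the underlying map of spectra of $F_T\sigma$ is $q\colon T\to T$, which is an equivalence.

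Therefore $\mathrm{Map}(T,F_A)$ is an equivalence for every $A$. Applying this to each $A_n$ gives
$$\mathrm{Map}(T,GA)\simeq\lim_n\mathrm{Map}(T,A_n)\simeq\mathrm{Map}(T,A).\qquad ∎$$
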